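\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[textheight=21cm,textwidth=15cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}
\newdefinition{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}
\title{Degenerate frequency theorem for slope-restricted nonlinearities and non-optimality of the Zames--Falb criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonlinear analog of the Frequency Theorem for Lur'e systems with one slope-restricted nonlinearity. It requires only a non-strict frequency inequality with a non-zero multiplier and stability of the linear systems in the class, and it gives Lyapunov functionals for a strictly larger class of nonlinearities. As a consequence, the continuous-time Zames--Falb criterion gives the exact margin of absolute stability only when it reaches the margin of linear stability. Thus Carrasco's conjecture on the necessity of Zames--Falb multipliers fails for every stable strictly proper rational plant for which it is not trivially true. We give a plant of order four for which this happens, show that the ratio of the true margin to the Zames--Falb margin is unbounded for plants of order five, and derive counterexamples in discrete time.
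\end{abstract}
\end{frontmatter}

\section{Introduction}

We state the results first and then describe their background. Let $A$ be a real Hurwitz $n\times n$ matrix, $B$ a real column and $C$ a real row. We suppose that the transfer function $G(s):=C(sI-A)^{-1}B$ is not identically zero and consider the Lur'e system
\begin{equation}\label{EQ:System}
\dot v(t)=Av(t)-B\varphi(Cv(t))+\eta(t).
\end{equation}
A pair $(v,\eta)$ with $v\in W^{1,2}_{loc}$ that satisfies \eqref{EQ:System} is called a \textit{process}. The word \textit{solution} always refers to $\eta=0$.

For $0<k<\infty$ let $\NN_k$ be the class of functions $\varphi\colon\R\to\R$ such that
\[
\varphi(0)=0\quad\text{and}\quad 0\le\frac{\varphi(\sigma_1)-\varphi(\sigma_2)}{\sigma_1-\sigma_2}\le k\ \text{ for }\sigma_1\ne\sigma_2 .
\]
We treat two settings at once, and every statement below holds in each of them. In the \textit{general setting} $\NN_k$ is as above and $\GG:=\R\times\{1\}$. In the \textit{odd setting} only odd functions are admitted to $\NN_k$ and $\GG:=\R\times\{\pm1\}$. An element $g=(\tau,\varepsilon)$ of the group $\GG$ acts on functions of time by $(gy)(t):=\varepsilon y(t-\tau)$. This action takes solutions to solutions.

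By a \textit{multiplier} we mean a function of $\omega\in\R$ of the L\'evy--Khintchine form
\begin{equation}\label{EQ:Multiplier}
M(\omega)=\gamma+ib\omega+a\omega^2+\int_{\GG}\Bigl(1-\varepsilon e^{-i\omega\tau}-\frac{i\omega\tau}{1+\tau^2}\Bigr)\,dh(g).
\end{equation}
Here $\gamma,a\ge0$, $b\in\R$, and $h$ is a non-negative Borel measure with no mass on $\{\tau=0\}$ such that $\int\rho\,dh<\infty$, where $\rho(\tau,1):=\tau^2/(1+\tau^2)$ and $\rho(\tau,-1):=1$. Put $W_k(\omega):=k^{-1}+G(i\omega)$. Our two assumptions are the following.

\begin{description}
\item[\textbf{(HUR)}] The matrix $A-\varkappa BC$ is Hurwitz for every $\varkappa\in[0,k]$.
\item[\textbf{(FI)}] There is a multiplier $M\not\equiv0$ such that $\re[M(\omega)W_k(\omega)]\ge0$ for all $\omega\in\R$.
\end{description}

\begin{theorem}\label{TH:Frequency}
Let \textbf{(HUR)} and \textbf{(FI)} hold for some $k$. Then there are $k'>k$ and $c\ge1$ with the following property. For every $\varphi\in\NN_{k'}$ there is a function $V\colon\R^n\to\R$ such that
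\begin{equation}\label{EQ:Bounds}
c^{-1}|v|^2\le V(v)\le c|v|^2
\end{equation}
and every process on a segment $[0,T]$ satisfies
\begin{equation}\label{EQ:Dissipation}
V(v(T))-V(v(0))\le\int_0^T\bigl(c|\eta(t)|^2-|v(t)|^2\bigr)\,dt .
\end{equation}
\end{theorem}

\noindent The point of the theorem is that the inequality in \textbf{(FI)} is non-strict, while the inequality $k'>k$ is strict.

We call \eqref{EQ:System} \textit{absolutely stable} in $\NN_k$ if its solutions satisfy $|v(t)|\le c'e^{-\lambda t}|v(0)|$ for $t\ge0$, with $c',\lambda>0$ independent of $\varphi\in\NN_k$. Theorem \ref{TH:Frequency} gives this in $\NN_{k'}$. Indeed, along any process with $c|\eta|^2\le|v|^2/2$ the function $V$ does not increase, and therefore
\begin{equation}\label{EQ:Decay}
V(v(t+1))\le\bigl(1+(2c)^{-1}\bigr)^{-1}V(v(t)).
\end{equation}
Inequality \eqref{EQ:Dissipation} also gives a uniform $L_2$-gain. This covers disturbances added to the argument or to the value of $\varphi$, since they can be absorbed into $\eta$. So the results below also hold if absolute stability is understood in the input-output sense.

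A \textit{Zames--Falb multiplier} is a function $M(\omega)=1-\int e^{-i\omega\tau}dH(\tau)$, where $H$ is a real measure on $\R\setminus\{0\}$ of total variation at most $1$, which must be non-negative in the general setting. It is clearly of the form \eqref{EQ:Multiplier}. The criterion of R.~P.~O'Shea \cite{OShea1967} and G.~Zames and P.~L.~Falb \cite{ZamesFalb1968} asserts stability in $\NN_k$ if for such a multiplier
\begin{equation}\label{EQ:ZF}
\inf_{\omega\in\R}\re[M(\omega)W_k(\omega)]>0 .
\end{equation}
Let $k_{ZF}$, $k_A$ and $k_H$ be the suprema of those $k$ for which, respectively, \eqref{EQ:ZF} can be satisfied, the system is absolutely stable, and \textbf{(HUR)} holds. Then
\[
0<k_{ZF}\le k_A\le k_H\le\infty .
\]
The equality $k_A=k_H$ is a form of the Kalman conjecture, which fails from dimension four on (see N.~E.~Barabanov \cite{Barabanov1988}). \textit{Carrasco's conjecture} \cite{CarrascoTurnerHeath2016,WangCarrascoHeath2018} states that a system without a suitable Zames--Falb multiplier is not absolutely stable, so that $k_{ZF}=k_A$. This equality is trivial when $k_{ZF}=k_H$. We show that it holds in no other case.

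\begin{theorem}\label{TH:NeverExact}
If $k_{ZF}<k_H$, then $k_{ZF}<k_A$.
\end{theorem}

\noindent In particular, every plant with $k_A<k_H$ is a counterexample to Carrasco's conjecture. The next theorem concerns a plant from the family used by O'Shea. It shows also that the loss in the criterion is not bounded by any constant factor.

\begin{theorem}\label{TH:Example}
Let $(A,B,C)$ be a minimal realization of $G(s)=s^2/(s^2+s/5+1)^2$. There is $k_1>0$ such that the following holds.
\begin{enumerate}
\item[1)] For this plant $k_H=\infty$, $k_{ZF}\le5/2$ and $k_{ZF}<k_1\le k_A$.
\item[2)] For the plants $G_\mu(s):=G(s)+k_1^{-1}(\mu s+1)^{-1}$ of order five, $k_{ZF}$ stays bounded and $k_A\to\infty$ as $\mu\to0+$.
\item[3)] For all small $\Delta>0$ the system $v_{m+1}=v_m+\Delta(Av_m-B\varphi(Cv_m))$ is exponentially stable uniformly in $\varphi\in\NN_{k_1}$, but it admits no discrete-time Zames--Falb multiplier for the slope $k_1$.
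\end{enumerate}
\end{theorem}

For the Popov criterion, absolutely stable systems that violate the frequency condition were given by E.~S.~Pyatnitskii \cite{Pyatnitskii1973}. For Zames--Falb multipliers, the closest results known to us point in the opposite direction. S.~Z.~Khong and L.~Su \cite{KhongSu2021} in continuous time, and L.~Su, P.~Seiler, J.~Carrasco and S.~Z.~Khong \cite{SuSeilerCarrascoKhong2023} in discrete time, proved necessity for larger classes of uncertainties that contain operators with memory. A.~Kharitenko and C.~W.~Scherer \cite{KharitenkoScherer2024} proved that the discrete-time test is exact if one admits vector-valued nonlinearities acting on arbitrarily many copies of the plant. P.~Seiler and J.~Carrasco \cite{SeilerCarrasco2021} constructed destabilizing scalar nonlinearities for discrete-time plants whose multipliers are obstructed at a single frequency. We are not aware of an earlier counterexample in continuous time. Our main contribution is Theorem \ref{TH:NeverExact}, which decides the question for every plant of the form \eqref{EQ:System}. Item 3) of Theorem \ref{TH:Example} is a by-product.

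We follow the scheme by which M.~Anikushin \cite{Anikushin2022} proves the Frequency Theorem, and which goes back to A.~L.~Likhtarnikov and V.~A.~Yakubovich \cite{Likhtarnikov1977}. By the Plancherel theorem, a frequency inequality makes an integral functional coercive on processes. The optimal cost is then a Lyapunov functional, and its sign is determined afterwards. An additional control $\eta$ removes the need for controllability, an idea that \cite{Anikushin2022} takes from A.~V.~Proskurnikov \cite{Proskurnikov2015}. In \cite{Anikushin2022} the frequency inequality is strict, and for a single quadratic constraint it is shown to be optimal for the existence of a common \textit{quadratic} functional. We apply the scheme at the boundary, where the quadratic argument gives no coercivity. The new step is to show that coercivity survives on the processes generated by scalar nonlinearities, because they cannot make the frequency inequality and the quadratic constraint exact simultaneously. The resulting functional depends on $\varphi$ and need not be quadratic.

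Some other ingredients are known. Lemma \ref{LEM:Constraint} is the inequality of \cite{ZamesFalb1968,WillemsBrockett1968} with its remainder kept, and the terms $ib\omega$ and $a\omega^2$ in \eqref{EQ:Multiplier} are those of Popov and Yakubovich. The choice of translations in Lemma \ref{LEM:Coercivity} is in the spirit of concentration-compactness. The homotopy in Section \ref{SEC:Optimization} is that of A.~Megretski and A.~Rantzer \cite{MegretskiRantzer1997}. The obstruction used in the example is a case of the phase limitations of J.~Zhang, J.~Carrasco and W.~P.~Heath \cite{ZhangCarrascoHeath2024}. All of these are proved below in the form in which we need them.

Section \ref{SEC:Multipliers} collects properties of multipliers. Section \ref{SEC:Equality} excludes non-zero solutions in the case of equality. Section \ref{SEC:Optimization} contains the proof of Theorem \ref{TH:Frequency}, and Section \ref{SEC:NonOptimality} contains the proofs of Theorems \ref{TH:NeverExact} and \ref{TH:Example}.

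\section{Multipliers and quadratic constraints}\label{SEC:Multipliers}

Let $K_g(\omega)$ be the integrand in \eqref{EQ:Multiplier} divided by $\rho(g)$. Put $K_{(0,1)}(\omega):=\omega^2/2$ and $K_\infty(\omega):=1$, where $\infty$ is the added point of the one-point compactification $\overline{\GG}$. Note that $K_{(0,-1)}\equiv2$. Multipliers are exactly the functions
\begin{equation}\label{EQ:MultiplierCompact}
M(\omega)=ib\omega+\int_{\overline{\GG}}K_g(\omega)\,d\nu(g)
\end{equation}
with $\nu$ a finite non-negative measure. By Taylor's formula, $|K_g(\omega)|\le\mathrm{const}\,(1+\omega^2)$ uniformly in $g$. Hence $M$ is continuous and $M(\omega)=O(1+\omega^2)$. For each $g$ the function $\re K_g$ is non-negative and has only isolated zeros. So $\re M\ge0$, and integration in $\omega$ shows that
\begin{equation}\label{EQ:RealPart}
\re M=0\text{ on an interval only if }\nu=0 .
\end{equation}
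Since $\re M\geq 0$, both \textbf{(FI)} and \eqref{EQ:ZF} persist when $k$ decreases.

\begin{lemma}\label{LEM:Compactness}
Let $U_j\to U$ be a locally uniformly convergent sequence of continuous complex functions on $\R$. Suppose that $\re[M_jU_j]\ge0$ on $\R$ for some non-zero multipliers $M_j$. Then $\re[MU]\ge0$ on $\R$ for some non-zero multiplier $M$.
\end{lemma}
\begin{proof}
Write $M_j$ as in \eqref{EQ:MultiplierCompact} and normalize it by $|b_j|+\nu_j(\overline{\GG})=1$. Along a subsequence, $b_j\to b$ and $\nu_j\to\nu$ weakly, with $|b|+\nu(\overline{\GG})=1$. By \eqref{EQ:RealPart}, the multiplier $M$ defined by $b$ and $\nu$ is non-zero.

Let $f\ge0$ be continuous with compact support. The function $g\mapsto\int fUK_g\,d\omega$ is continuous on $\overline{\GG}$; at $\infty$ this is the Riemann--Lebesgue lemma. Since the $M_j$ are uniformly bounded on $\supp f$, we obtain
\[
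\int f\re[MU]\,d\omega=\lim_{j\to\infty}\int f\re[M_jU_j]\,d\omega\ge0 .
\]
As $MU$ is continuous, the inequality holds pointwise. \qed
\end{proof}

For $\varphi\in\NN_k$ the function $\psi(\sigma):=\sigma-\varphi(\sigma)/k$ is non-decreasing and $1$-Lipschitz. We define two non-negative continuous functions
\begin{equation}\label{EQ:Defects}
\begin{split}
D(\alpha,\beta)&:=\int_\beta^\alpha(\varphi(\alpha)-\varphi(\sigma))\psi'(\sigma)\,d\sigma,\\
S(\alpha,\beta)&:=(\varphi(\alpha)-\varphi(\beta))(\psi(\alpha)-\psi(\beta)).
\end{split}
\end{equation}
For odd $\varphi$ they are invariant under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$.

The class $\NN_k$ is compact for locally uniform convergence. If $\varphi_j\to\varphi$, then $\psi_j'\to\psi'$ weakly-$*$ in $L_\infty$, so the corresponding functions $D_j,S_j$ converge to $D,S$ locally uniformly. The class is also invariant under \textit{rescaling} by $r>0$, that is, under replacing $(v,\eta,\varphi)$ by $(v/r,\eta/r,r^{-1}\varphi(r\,\cdot))$. Rescaling takes processes to processes and divides the values of $D$ and $S$ along them by $r^2$.

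Below, a hat denotes the unitary Fourier transform.

\begin{lemma}\label{LEM:Constraint}
Let $\varphi\in\NN_k$, $y\in W^{1,2}(\R)$, $p:=\varphi(y)$ and $q:=\psi(y)$. For every multiplier \eqref{EQ:Multiplier} we have
\begin{equation}\label{EQ:Constraint}
\re\int_\R M\hat q\,\overline{\hat p}\,d\omega=\int_\R\Bigl(\gamma\,pq+a\,\dot p\dot q+\int_{\GG}D(y,gy)\,dh(g)\Bigr)dt ,
\end{equation}
and the three terms under the integral on the right are non-negative.
\end{lemma}
\begin{proof}
Put $\Psi(\sigma):=\int_0^\sigma\varphi\psi'$. Then $0\le\Psi(\sigma)\le k\sigma^2$, and $\Psi$ is even if $\varphi$ is odd. Since $p\dot q=\frac{d}{dt}\Psi(y)$, the symbol $i\omega$ contributes zero to the left-hand side. The symbol $1-\varepsilon e^{-i\omega\tau}$ contributes
\[
\int p\,(q-gq)\,dt=\int\bigl(D(y,gy)+\Psi(y)-\Psi(gy)\bigr)dt=\int D(y,gy)\,dt .
\]
The symbols $1$ and $\omega^2$ contribute $\int pq$ and $\int\dot p\dot q$. These integrands are non-negative, because $\varphi$ and $\psi$ are non-decreasing and vanish at zero. Fubini's theorem applies since $p,q\in W^{1,2}(\R)$ and $|K_g(\omega)|\le\mathrm{const}\,(1+\omega^2)$. \qed
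\end{proof}

The identity $\det(sI-A+\varkappa BC)=(1+\varkappa G(s))\det(sI-A)$ and the continuity of eigenvalues show that \textbf{(HUR)} is equivalent to
\begin{equation}\label{EQ:Nyquist}
W_k(\omega)\notin(-\infty,0]\quad\text{for all }\omega\in\R .
\end{equation}

\begin{lemma}\label{LEM:NonZero}
Let \textbf{(HUR)} hold and let $\re[MW_k]\equiv0$ for a non-zero multiplier $M$. Then for one of the two multipliers $M_1=\pm i\omega$ the function $\re[M_1W_k]$ is non-negative and not identically zero.
\end{lemma}
\begin{proof}
The odd rational function $\im W_k$ is not identically zero. Otherwise $G(s)=G(-s)$ would have no poles and would vanish. So it suffices to show that $\im W_k$ does not change sign at any point $\omega_0>0$.

Suppose that it does. By \eqref{EQ:Nyquist}, $|W_k|$ is bounded away from zero, so $M=iR\,\overline{W_k}$ with a real continuous function $R$. From $0\le\re M=R\im W_k$ we get $R(\omega_0)=0$, that is, $M(\omega_0)=0$. The vanishing of $\re M(\omega_0)$ gives $\gamma=a=0$ and $\varepsilon e^{-i\omega_0\tau}=1$ for $h$-almost all $g$. Thus $h$ is carried by the set where $\tau\in(\pi/\omega_0)\Z\setminus\{0\}$, it is finite, and
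\[
M(\omega)=ib'\omega+\int(1-\varepsilon e^{-i\omega\tau})\,dh(g).
\]
Now $M(\omega_0)=0$ gives $b'=0$. Hence $M$ is periodic and $R$ is bounded. The periodic function $\re M=R\im W_k$ then tends to zero at infinity, so it vanishes. By \eqref{EQ:RealPart}, $h=0$ and $M\equiv0$, a contradiction. \qed
\end{proof}

\section{The case of equality}\label{SEC:Equality}

In this section \textbf{(HUR)} is assumed, $W:=W_k$ and $\varphi\in\NN_k$. All solutions are defined on the whole line. For a solution $v$ we write
\[
y:=Cv,\qquad p:=\varphi(y),\qquad q:=\psi(y).
\]

\begin{lemma}\label{LEM:Affine}
Let $v$ be a non-zero solution of at most polynomial growth. Then $\varphi$ does not coincide with an affine function on the range of $y$. In particular, none of $y,p,q$ is constant. Moreover, every level set of $y$ is nowhere dense.
\end{lemma}
\begin{proof}
Suppose that $\varphi(y(t))=\varkappa y(t)+r$ for all $t$. We may take $\varkappa\in[0,k]$. Then $v$ solves a linear system with the Hurwitz matrix $A-\varkappa BC$ and constant forcing, and the only solution of such a system with polynomial growth on $\R$ is constant. For a constant solution we can write $\varphi(y)=\varkappa'y$ with $\varkappa'\in[0,k]$. Then $(A-\varkappa'BC)v=0$, so $v=0$. This proves the first assertion.

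Now let $y=\sigma$ on an interval, and let $z$ be the solution of $\dot z=Az-B\varphi(\sigma)$ that coincides with $v$ there. By analyticity, $Cz\equiv\sigma$ on $\R$. Hence $z$ solves \eqref{EQ:System}, and $v=z$ by uniqueness. Thus $y$ is constant, which has been excluded. \qed
\end{proof}

\begin{lemma}\label{LEM:Periodic}
Let $M_0=\gamma+ib\omega+a\omega^2$ be non-zero, with $\gamma,a\ge0$. Let $v$ be a solution that is periodic or is a finite trigonometric sum. If $\re[M_0W]\ge0$ at every Fourier exponent of $p$, then $v=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{LEM:NonZero}, we may assume that the rational function $\re[M_0W]$ has finitely many zeros. Let $\langle\cdot\rangle$ denote the mean value in time. The Fourier coefficients satisfy $q_\omega=-W(\omega)p_\omega$. Also $\langle p\dot q\rangle=0$, since $p\dot q$ is the derivative of the bounded function $\Psi(y)$. Parseval's identity gives
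\[
0\le\gamma\langle pq\rangle+a\langle\dot p\dot q\rangle=-\sum_\omega\re[M_0(\omega)W(\omega)]\,|p_\omega|^2\le0 .
\]
So all the terms vanish. In particular, $p$ and $q$ are finite trigonometric sums, and hence are analytic.

If $\gamma>0$, the non-negative trigonometric sum $pq$ has zero mean, so $pq\equiv0$. If $a>0$, then $\dot p\dot q\equiv0$ for the same reason. In both cases $p$ or $q$ is constant by analyticity, and Lemma \ref{LEM:Affine} gives $v=0$.

If $\gamma=a=0$, then $\omega\im W(\omega)=0$ at each exponent of $p$. Since $W(0)$ is real, $W$ is real at all these exponents, and it is positive there by \eqref{EQ:Nyquist}. Now $0\le\langle pq\rangle=-\sum W(\omega)|p_\omega|^2$ gives $p=0$, and again $v=0$. \qed
\end{proof}

To deal with the measure $h$ we need to know where $D$ and $S$ vanish. A \textit{$\varphi$-piece} is a maximal non-degenerate interval on which $\varphi$ is constant, and a \textit{$\psi$-piece} is defined in the same way. Pieces are closed, and $\varphi$ is affine on each of them. Since $\varphi(\sigma)/k+\psi(\sigma)=\sigma$, different pieces can meet only at endpoints. Let $\EE$ be the set of all endpoints. It is at most countable, and it is symmetric in the odd setting. From \eqref{EQ:Defects} we obtain two facts.

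\begin{description}
\item[\textbf{(S)}] $S(\alpha,\beta)=0$ if and only if $\alpha=\beta$ or $\alpha$ and $\beta$ lie in a common piece.
\item[\textbf{(D)}] If $D(\alpha,\beta)=0$, then there is $\sigma$ in the closed segment between $\beta$ and $\alpha$ such that $\psi(\sigma)=\psi(\beta)$ and $\varphi(\sigma)=\varphi(\alpha)$.
\end{description}
For \textbf{(D)}, take the point $\sigma$ of the segment that is nearest to $\beta$ among those with $\varphi(\sigma)=\varphi(\alpha)$. Then $\psi'$ must vanish almost everywhere between $\beta$ and $\sigma$.

For a solution as in Lemma \ref{LEM:Affine}, the set $\{t: y(t)\in\EE\}$ is meagre. By Baire's theorem, the complement of any countable union of its translates is dense.

In the next two lemmas $M$ is a multiplier \eqref{EQ:Multiplier} satisfying \textbf{(FI)}, and $\Pi:=\re[MW]$.

\begin{lemma}\label{LEM:Bounded}
Suppose that $h\ne0$. Let $v$ be a bounded solution such that $S(y,gy)\equiv0$ for every $g=(\tau,\varepsilon)\in\supp h$ with $\tau\ne0$. Then $v=0$.
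\end{lemma}
\begin{proof}
Assume that $v\ne0$.

1) We describe the closed set $\Gamma:=\{g\in\GG: S(y,gy)\equiv0\}$. It is invariant under inversion, since $S$ is symmetric. Let $g,g'\in\Gamma$. Then $S(y,gy)\equiv0$ and $S(gy,gg'y)\equiv0$. By \textbf{(S)}, we have $S(y,gg'y)=0$ at all times at which $gy\notin\EE$, and so at all times by continuity. Thus $\Gamma$ is a subgroup. It is non-trivial, because $h\neq0$ has no mass on $\{\tau=0\}$.

If $\Gamma$ contained $\R\times\{1\}$, then $\varphi$ would be affine between any two values of $y$. If $\Gamma$ contained $(0,-1)$, then $\varphi$ would be affine on every segment $[-|y(t)|,|y(t)|]$. Lemma \ref{LEM:Affine} excludes both cases. So $\Gamma$ projects injectively onto a closed subgroup of $\R$. This subgroup is not $\R$, since otherwise the squares of the elements of $\Gamma$ would fill $\R\times\{1\}$. Consequently, $\Gamma$ is generated by one element $g_0=(T,\varepsilon_0)$ with $T>0$.

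2) If $y(t)\notin\EE$, the numbers $(g_0^my)(t)$, $m\in\Z$, are all equal or all lie in one piece. So $\varphi$ is affine on their convex hull. Therefore the averages $N^{-1}\sum_{m=0}^{N-1}g_0^mv$ satisfy the equation for a dense set of $t$, and hence for all $t$. They are uniformly bounded together with their derivatives. A subsequence converges locally uniformly to a solution $\bar v$ with $g_0\bar v=\bar v$.

We claim that $\bar v\ne0$. Suppose otherwise. Then $S(y(t),0)=0$ whenever $y(t)\notin\EE$, and hence for all $t$. So $\varphi$ is linear with slope $0$ or $k$ between $0$ and any value of $y$. By Lemma \ref{LEM:Affine}, $y$ takes both signs and the slopes on the two sides of $0$ are different. In particular, $\varphi$ is not odd, $\varepsilon_0=1$, and $S(\alpha,\beta)>0$ when $\alpha\beta<0$. Thus, for each $t$, the sequence $y(t-mT)$ has no two terms of opposite signs.

It follows that $\varphi(y(t))=\varkappa(t)y(t)$ for a measurable $T$-periodic function $\varkappa$ with values in $\{0,k\}$. So $v$ solves a linear periodic system and is bounded on $\R$. By the Jordan form of the monodromy matrix,
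\[
y(t-mT)=\sum_l c_l(t)\zeta_l^m ,
\]
where the sum is finite and the $\zeta_l$ are distinct numbers of modulus one. This sequence is bounded and of one sign, and its averages tend to zero along a subsequence. Hence its mean square $\sum_l|c_l(t)|^2$ is zero. So $y\equiv0$, which contradicts Lemma \ref{LEM:Affine} and proves the claim.

3) The solution $\bar v$ is periodic, and the Fourier exponents of $\varphi(C\bar v)$ lie in $\Lambda:=\{\omega:\varepsilon_0e^{-i\omega T}=1\}$. The measure $h$ is carried by the points $g_0^m$ with $m\ne0$. Hence it is finite, and
\[
M(\omega)=M_0(\omega)+\sum_{m\ne0}h_m\bigl(1-(\varepsilon_0e^{-i\omega T})^m\bigr),\qquad M_0(\omega)=\gamma+ib'\omega+a\omega^2 .
\]
On $\Lambda$ we have $M=M_0$. If $M_0\not\equiv0$, Lemma \ref{LEM:Periodic} gives $\bar v=0$, a contradiction.

Let $M_0\equiv0$. For $\omega\in\Lambda$ we have $M(\omega+\delta)=Q(\delta):=\sum h_m(1-e^{-imT\delta})$. Here $Q(-\delta)=\overline{Q(\delta)}$, and $\re Q(\delta)>0$ for small $\delta\ne0$. Let $\zeta$ be a limit point of $Q(\delta)/|Q(\delta)|$ as $\delta\to0+$, so that $\re\zeta\ge0$. Using \textbf{(FI)} at $\omega\pm\delta$, we get
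\[
\re[\zeta W(\omega)]\ge0\quad\text{and}\quad\re[\bar\zeta W(\omega)]\ge0\quad\text{for }\omega\in\Lambda .
\]
If $\re\zeta>0$, adding these gives $\re W\ge0$ on $\Lambda$. If $\re\zeta=0$, then $W$ is real on $\Lambda$, and so it is positive there by \eqref{EQ:Nyquist}. In both cases Lemma \ref{LEM:Periodic} applies with the multiplier $1$ and again gives $\bar v=0$. \qed
\end{proof}

Lemma \ref{LEM:Constraint} controls only the one-sided quantity $D$, and the limit procedure of the next section does not give bounded solutions. The following lemma overcomes both difficulties. Put $w(t):=(1+t^2)^{-1}$.

\begin{lemma}\label{LEM:Liouville}
Suppose that $\Pi\not\equiv0$. Let $v$ be a solution with $\int w|v|^2dt<\infty$. Assume that the distribution $\hat p$ vanishes on the open set $\{\Pi>0\}$ and that $D(y,gy)\equiv0$ for every $g\in\supp h$. Then $v=0$.
\end{lemma}
\begin{proof}
Assume that $v\ne0$. Since $|\dot v|\le\mathrm{const}\,|v|$, the integral bound gives $|v(t)|=O(1+|t|)$.

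1) Let $h=0$. Then $\Pi$ is rational and $\hat p$ has finite support. So $p$ is a finite sum of exponentials $e^{i\omega t}$ with polynomial coefficients. The condition $\int w\,p^2dt<\infty$ forces the coefficients to be constant. Hence $v$, the only solution of $\dot v=Av-Bp$ with polynomial growth, is a finite trigonometric sum. This contradicts Lemma \ref{LEM:Periodic}. From now on $h\ne0$.

2) We show that
\begin{equation}\label{EQ:NoDecay}
\sup_{t\ge0}e^{\lambda t}|v(t)|=\infty\quad\text{for every }\lambda>0 .
\end{equation}
The distribution $\hat p$ vanishes on an interval. Choose a Schwartz function $f\neq 0$ such that $\hat f$ is supported in a small neighborhood of zero. Then $fp\in L_1(\R)$, and $\widehat{fp}$ still vanishes on an interval. If \eqref{EQ:NoDecay} fails for some $\lambda$, the integral $\int f(t)p(t)e^{-izt}dt$ is continuous for $0\le\im z<\lambda$ and analytic inside this strip. By the reflection principle it vanishes identically. Since $f$ is analytic, we get $p=0$, which contradicts Lemma \ref{LEM:Affine}.

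3) We construct a bounded solution. By \eqref{EQ:NoDecay}, for each integer $j\ge1$ there is $T_j>j$ such that
\[
e^{T_j/j}|v(T_j)|>\sup_{t\le j}e^{t/j}|v(t)| .
\]
Let $t_j$ be a maximum point of $|v(t)|e^{-|t-T_j|/j}$. Then $t_j>j$ and $|v(t_j+t)|\le e^{|t|/j}|v(t_j)|$ for all $t$. Translate $t_j$ to the origin and rescale by $|v(t_j)|$. Along a subsequence we obtain in the limit a function $\varphi^*\in\NN_k$ and a corresponding solution $v^*$ with $|v^*(t)|\le|v^*(0)|=1$. Let $y^*$ and $S^*$ be associated with $v^*$ and $\varphi^*$.

4) Fix $g=(\tau,\varepsilon)\in\supp h$ with $\tau\ne0$. For a dense set of $t$, none of the numbers $y_m:=\varepsilon^my(t+m\tau)$, $m\in\Z$, belongs to $\EE$. Fix such a $t$. By assumption, $D(y_m,y_{m-1})=0$ for all $m$. We apply \textbf{(D)} with $\alpha=y_m$ and $\beta=y_{m-1}$ in two situations.

If $S(y_m,y_{m-1})>0$, then the point $\sigma$ in \textbf{(D)} differs from $y_m$. So $y_m$ lies in a $\varphi$-piece, and it lies in the interior of that piece because $y_m\notin\EE$.

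If $y_{m-1}$ lies in the interior of a $\varphi$-piece, then $\psi$ is strictly increasing near $y_{m-1}$, so $\sigma=y_{m-1}$. Hence $y_m$ lies in the interior of the same piece, and $S(y_m,y_{m-1})=0$.

Together these show that the function $S(y,gy)$ is non-zero at no more than one of the times $t+m\tau$.

Write $t_j=m_j\tau+s_j$ with $m_j\in\Z$ and $s_j$ bounded, and pass to a subsequence with $s_j\to s$. Since $|m_j|\to\infty$, the function $S(y,gy)$ vanishes at the time $t+m_j\tau=t_j+(t-s_j)$ for all large $j$. Rescaling preserves this, so $S^*(y^*,gy^*)$ vanishes at the time $t-s$. By density and continuity, $S^*(y^*,gy^*)\equiv0$.

Thus $v^*$ satisfies the assumptions of Lemma \ref{LEM:Bounded}. This contradicts $|v^*(0)|=1$. \qed
\end{proof}

\section{Coercivity, optimization and sign properties}\label{SEC:Optimization}

Here $\|\cdot\|$ denotes the norm of $L_2(\R)$. The next lemma takes the place of the coercivity that a strict frequency inequality provides in \cite{Anikushin2022}.

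\begin{lemma}\label{LEM:Coercivity}
Under \textbf{(HUR)} and \textbf{(FI)} there is $c_0>0$ such that $\|v\|\le c_0\|\eta\|$ for every $\varphi\in\NN_k$ and every process with $v\in W^{1,2}(\R;\R^n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{LEM:NonZero}, we may assume that $\Pi=\re[MW_k]\not\equiv0$. Suppose that there are $\varphi_j\in\NN_k$ and processes $(v_j,\eta_j)$ with $\|v_j\|=1$ and $\|\eta_j\|\to0$. The functions $v_j$, $y_j=Cv_j$, $p_j=\varphi_j(y_j)$ and $q_j=y_j-p_j/k$ are bounded in $W^{1,2}$. The Fourier transform of \eqref{EQ:System} gives
\[
\hat q_j=-W_k\hat p_j+\hat e_j,\qquad \hat e_j(\omega):=C(i\omega I-A)^{-1}\hat\eta_j(\omega),
\]
and $e_j\to0$ in $W^{1,2}(\R)$. Since $M(\omega)=O(1+\omega^2)$, Lemma \ref{LEM:Constraint} yields
\begin{equation}\label{EQ:BothVanish}
\int\Pi|\hat p_j|^2d\omega+\iint D_j(y_j,gy_j)\,dh\,dt\le\re\int M\hat e_j\overline{\hat p_j}\,d\omega\to0 .
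\end{equation}

Choose a Schwartz function $\chi\ge0$ such that $\chi^2\le\Pi$ and $\chi>0$ on $\{\Pi>0\}$. A rapidly convergent sum of bump functions will do. Let $X$ be the convolution operator with symbol $\chi$, and put
\[
d_j(t):=|\eta_j(t)|^2+|(Xp_j)(t)|^2+\int_{\GG}D_j\bigl(y_j(t),(gy_j)(t)\bigr)\,dh(g).
\]
By \eqref{EQ:BothVanish}, $\int d_j\,dt\le\delta_j$ for some positive numbers $\delta_j\to0$. Hence the function
\[
I_j(t):=\int_\R w(s)\bigl(|v_j(t+s)|^2+\delta_j^{-1}d_j(t+s)\bigr)\,ds
\]
satisfies $\int I_j\,dt\le2\pi<7\|v_j\|^2$. So there is $t_j$ with $I_j(t_j)<7|v_j(t_j)|^2$. Translate $t_j$ to the origin, rescale by $|v_j(t_j)|$, and keep the old notation. Then
\begin{equation}\label{EQ:Localized}
|v_j(0)|=1,\qquad\int w|v_j|^2dt\le7,\qquad\int w\,d_j\,dt\le7\delta_j .
\end{equation}

Pass to a subsequence along which $v_j(0)$ converges and $\varphi_j\to\varphi\in\NN_k$. By \eqref{EQ:Localized}, $\eta_j\to0$ in $L_{2,loc}$. Gronwall's inequality shows that $v_j$ converges locally uniformly to a solution $v$ for $\varphi$ with $|v(0)|=1$. By Fatou's lemma, $\int w|v|^2dt\le7$ and $\iint w\,D(y,gy)\,dh\,dt=0$. Continuity then gives $D(y,gy)\equiv0$ for all $g\in\supp h$.

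Finally, $p_j\to p$ weakly in $L_2(w\,dt)$, and the kernel of $X$ is a Schwartz function. So $Xp_j\to Xp$ pointwise, and Fatou's lemma gives $Xp=0$. Thus $\hat p$ vanishes on $\{\Pi>0\}$. Lemma \ref{LEM:Liouville} now gives $v=0$, a contradiction. \qed
\end{proof}

\noindent\textsc{Proof of Theorem \ref{TH:Frequency}.}
Choose $k'>k$ with $c_0(k'-k)|B||C|\le1/2$, and let $\varphi\in\NN_{k'}$. The function $(k/k')\varphi$ belongs to $\NN_k$ and differs from $\varphi(\sigma)$ by at most $(k'-k)|\sigma|$. Lemma \ref{LEM:Coercivity} therefore gives
\begin{equation}\label{EQ:Coercive}
\|v\|^2\le c_1\|\eta\|^2,\qquad c_1:=4c_0^2,
\end{equation}
for all processes for $\varphi$ with $v\in W^{1,2}(\R;\R^n)$. Let $L:=\|A\|+k'|B||C|$, a Lipschitz constant of the vector field.

Define the optimal cost
\[
V_\varphi(v_0):=\sup\int_0^\infty\bigl(|v|^2-c_1|\eta|^2\bigr)dt,
\]
where the supremum is over processes with $v\in W^{1,2}(0,\infty;\R^n)$ and $v(0)=v_0$. Such processes exist, because $\eta$ is free. Extend any of them to $t<0$ by $v(t)=e^tv_0$. Then $|\eta(t)|\le(1+L)e^t|v_0|$ for $t<0$, and \eqref{EQ:Coercive} gives
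\[
V_\varphi(v_0)\le\tfrac12c_1(1+L)^2|v_0|^2 .
\]
Continuing a process on $[0,T]$ by an arbitrary admissible process from $v(T)$, we obtain
\begin{equation}\label{EQ:Bellman}
V_\varphi(v(0))\ge\int_0^T\bigl(|v|^2-c_1|\eta|^2\bigr)dt+V_\varphi(v(T)),
\end{equation}
which is \eqref{EQ:Dissipation}.

It remains to bound $V_\varphi$ from below. Call $\varphi$ \textit{good} if all its solutions belong to $L_2(0,\infty;\R^n)$. For a good $\varphi$ the solutions are admissible processes. Since $|v(t)|\ge e^{-Lt}|v_0|$, we get $V_\varphi(v_0)\ge|v_0|^2/(2L)$.

Let $\theta,\theta'\in[0,1]$ satisfy $c_1(|\theta-\theta'|k'|B||C|)^2\le1/2$, and suppose that $\theta\varphi$ is good. A solution for $\theta'\varphi$ is a process for $\theta\varphi$ with $c_1|\eta|^2\le|v|^2/2$. From \eqref{EQ:Bellman} and $V_{\theta\varphi}\ge0$ we get $\int_0^\infty|v|^2dt\le2V_{\theta\varphi}(v(0))$. So $\theta'\varphi$ is good. The zero function is good since $A$ is Hurwitz, and finitely many steps lead from $\theta=0$ to $\theta=1$. This proves \eqref{EQ:Bounds}, with constants independent of $\varphi$. \qed

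\section{Non-optimality of the Zames--Falb criterion}\label{SEC:NonOptimality}

\subsection{\textbf{The general case}}

Since $\re M\ge0$, inequality \eqref{EQ:ZF} implies \eqref{EQ:Nyquist}. So Theorem \ref{TH:Frequency} contains the classical inequality $k_{ZF}\le k_A$. The multiplier $M=1$ shows that $k_{ZF}>0$, and linear functions $\varphi$ show that $k_A\le k_H$.

\medskip
\noindent\textsc{Proof of Theorem \ref{TH:NeverExact}.}
Put $k:=k_{ZF}<k_H$. Then $k$ is finite and \textbf{(HUR)} holds. Take $k_j\uparrow k$ together with Zames--Falb multipliers for the slopes $k_j$. Lemma \ref{LEM:Compactness} with $U_j=W_{k_j}$ shows that \textbf{(FI)} holds for $k$. By Theorem \ref{TH:Frequency}, the system is absolutely stable in $\NN_{k'}$ for some $k'>k$. \qed

\begin{remark}
The same proof applies if \eqref{EQ:ZF} is allowed to use any multiplier \eqref{EQ:Multiplier}. So adding the terms of Popov and Yakubovich does not restore necessity.
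\end{remark}

\subsection{\textbf{An example}}

We prove item 1) of Theorem \ref{TH:Example}. Every multiplier satisfies
\begin{equation}\label{EQ:Phase}
|3\im M(\omega)-\im M(3\omega)|\le3\re M(\omega)+\re M(3\omega).
\end{equation}
Indeed, the terms linear in $\omega$ cancel on the left, and $\gamma+a\omega^2$ only increases the right-hand side. If $\varepsilon e^{-i\omega\tau}=e^{-i\vartheta}$, then $\varepsilon e^{-3i\omega\tau}=e^{-3i\vartheta}$. So for the integrand of \eqref{EQ:Multiplier} the inequality reads $4|\sin\vartheta|^3\le4(1-\cos^3\vartheta)$, which is true.

For our plant $G(0)=0$ and
\[
G(i\omega)=\bigl(\tfrac15+i(\omega-\omega^{-1})\bigr)^{-2}\quad\text{for }\omega\ne0 .
\]
This is never a negative real number, so $k_H=\infty$. At $\omega_0=1/\sqrt3$ we have
\[
G(i\omega_0)=\overline{G(3i\omega_0)}=\Bigl(\frac{75}{103}\Bigr)^2\Bigl(-\frac{97}{75}+\frac{4i}{5\sqrt3}\Bigr),
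\]
so $\re G(i\omega_0)<-0.68$ and $0<\im G(i\omega_0)<0.25$. Take $k=5/2$. For all $\omega$ near $\omega_0$ we can write
\[
W_k(\omega)=J_1(-\alpha_1+i),\qquad W_k(3\omega)=J_3(-\alpha_3-i)
\]
with $J_1,J_3>0$ and $\alpha_1,\alpha_3>1$. If $M$ satisfied \textbf{(FI)}, then \eqref{EQ:Phase} would give
\[
0\le\frac{3\Pi(\omega)}{J_1}+\frac{\Pi(3\omega)}{J_3}\le-3(\alpha_1-1)\re M(\omega)-(\alpha_3-1)\re M(3\omega).
\]
So $\re M$ would vanish near $\omega_0$, and $M=ib\omega$ with $b\ne0$ by \eqref{EQ:RealPart}. But then $\Pi(\omega_0)$ and $\Pi(3\omega_0)$ have opposite signs. Thus \textbf{(FI)} fails for $k=5/2$, and hence for all larger $k$.

Let $k_F$ be the supremum of those $k$ for which \textbf{(FI)} holds. Then $k_{ZF}\le k_F\le5/2$, and \textbf{(FI)} holds for $k_F$ by Lemma \ref{LEM:Compactness}. We define $k_1>k_F$ to be the number $k'$ given by Theorem \ref{TH:Frequency} for $k=k_F$. This proves item 1).

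\subsection{\textbf{Unboundedness of the gap}}

We prove item 2). Fix $K_0$ with $k_1^{-1}+K_0^{-1}<k_F^{-1}$. As $\mu\to0$, the functions $K_0^{-1}+G_\mu(i\omega)$ converge locally uniformly to $W_k$ with some $k>k_F$. By Lemma \ref{LEM:Compactness}, for all small $\mu$ the plant $G_\mu$ has no multiplier for the slope $K_0$. So its margin $k_{ZF}$ is at most $K_0$.

Now fix any $K$ and let $\varphi\in\NN_K$. The system with the plant $G_\mu$ is
\[
\dot v=Av-B\varphi(y),\qquad\mu\dot z=-z-\varphi(y)/k_1,\qquad y=Cv+z .
\]
The map $\sigma\mapsto\sigma+\varphi(\sigma)/k_1$ is a bijection of $\R$, and the formula $\tilde\varphi(\sigma+\varphi(\sigma)/k_1):=\varphi(\sigma)$ defines $\tilde\varphi\in\NN_{k_1}$. Put $e:=z+\varphi(y)/k_1$. Then $\varphi(y)=\tilde\varphi(Cv+e)$, so $v$ is a process of \eqref{EQ:System} for $\tilde\varphi$ with $|\eta|\le k_1|B||e|$.

Almost everywhere $\frac{d}{dt}\varphi(y)=\varkappa(t)\dot y$ with $\varkappa(t)\in[0,K]$. Since $\dot z=-e/\mu$, we get
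\[
\dot e=-\Bigl(1+\frac{\varkappa}{k_1}\Bigr)\frac e\mu+\frac{\varkappa}{k_1}C\dot v,
\qquad\text{and so}\qquad
\frac{d}{dt}e^2\le-\Bigl(\frac2\mu-c_K\Bigr)e^2+\frac12|v|^2,
\]
where $c_K$ does not depend on $\mu$ or $\varphi$. Let $V$ be the function of Theorem \ref{TH:Frequency} for $\tilde\varphi$. Adding \eqref{EQ:Dissipation}, we see that for small $\mu$ the function $E:=V(v)+e^2$ satisfies
\[
E(t_2)-E(t_1)\le-\frac12\int_{t_1}^{t_2}\bigl(|v|^2+e^2\bigr)dt\quad\text{for }t_1\le t_2 .
\]
The quantities $E$, $|v|^2+e^2$ and $|v|^2+z^2$ are comparable, uniformly in $\varphi\in\NN_K$. As in \eqref{EQ:Decay}, this gives absolute stability in $\NN_K$ for all small $\mu$. Since $K$ is arbitrary, item 2) follows.

\subsection{\textbf{Discrete time}}

We prove item 3). Let $\varphi\in\NN_{k_1}$, let $F(v):=Av-B\varphi(Cv)$, and let $L:=\|A\|+k_1|B||C|$. Interpolate an orbit linearly, with $v(m\Delta)=v_m$. On $[m\Delta,(m+1)\Delta]$ this is a process with $\eta=F(v_m)-F(v(t))$. For $L\Delta\le1/2$ we have
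\[
|\eta(t)|\le L^2\Delta|v_m|\le2L^2\Delta|v(t)| .
\]
So \eqref{EQ:Decay} applies for small $\Delta$ and gives uniform exponential stability.

The transfer function of the discrete system is $G((z-1)/\Delta)$. A discrete-time Zames--Falb multiplier is $1-\sum_{m\ne0}H_mz^{-m}$ with $\sum|H_m|\le1$, where $H_m\ge0$ in the general setting. After the substitution $z=e^{i\omega\Delta}$ it becomes a non-zero multiplier $M$ of the form \eqref{EQ:Multiplier}. The discrete-time criterion requires in particular that
\[
\re\Bigl[M(\omega)\Bigl(k_1^{-1}+G\bigl((e^{i\omega\Delta}-1)/\Delta\bigr)\Bigr)\Bigr]\ge0\quad\text{for all }\omega\in\R .
\]
If this could be satisfied along a sequence $\Delta\to0$, Lemma \ref{LEM:Compactness} would give \textbf{(FI)} for $k_1>k_F$, which is impossible. This completes the proof of Theorem \ref{TH:Example}.

\begin{remark}
The constant in Lemma \ref{LEM:Coercivity} comes from a compactness argument. So we obtain no numerical lower bound for $k_A-k_{ZF}$, and the number $k_1$ is not explicit. We also do not claim an analog of Theorem \ref{TH:NeverExact} for all discrete-time plants. The arguments with level sets and analyticity in Lemmas \ref{LEM:Affine} and \ref{LEM:Periodic} use continuous time, and the periodic orbits of \cite{SeilerCarrasco2021} show that in discrete time an obstruction to multipliers can be realized by a scalar nonlinearity.
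\end{remark}

\end{document}
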